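# Projection methods on tame sets converge without transversality or regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_1,\dots,A_m\subset\mathbb R^n$ be closed semialgebraic or subanalytic sets. We prove that every sequence of projections onto these sets, taken in any order and started near a common point, converges. No transversality, convexity or regularity is assumed, and relaxed and averaged steps are allowed. The rate is polynomial if every set is used at bounded intervals. For cones the convergence is global. The case of two sets answers a question of Drusvyatskiy, Ioffe and Lewis. The iterates can have infinite length, so the usual Kurdyka–Łojasiewicz finite-length argument cannot give these results. We use instead a bound for the displacement in terms of the sum of the *squared* steps, and an asymptotic form of the Fejér inequality of convex analysis.

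## 1. Introduction

Projection methods seek a common point of closed sets by repeatedly moving to a nearest point of one of them. For convex sets in $\mathbb R^n$ with a common point they always converge [2]. For nonconvex sets they can fail. Alternating projections can cycle arbitrarily close to a common point [8, §6]. A bounded alternating sequence whose steps tend to zero can have a continuum of cluster points [3].

The nonconvex theory therefore imposes conditions on how the sets meet (transversality) or on their individual shape (regularity). The best results we know of are the following.

* **Two transversal sets.** Lewis, Luke and Malick [15] proved local linear convergence when one set is superregular. Drusvyatskiy, Ioffe and Lewis [8] proved it under intrinsic transversality alone. Bui and Kruger [4] used nonlinear forms of the extremal principle to obtain step estimates under Hölder-type transversality.
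* **Two semialgebraic or subanalytic sets.** Drusvyatskiy, Ioffe and Lewis asked "whether convergence of alternating projections is guaranteed (albeit sublinear) even without intrinsic transversality" [8, §7]. For semialgebraic sets they proved that the cluster points lie in the intersection. Noll and Rondepierre [19] proved convergence at a polynomial rate when one set is Hölder regular with respect to the other. Later results [18, 23] also need extra hypotheses.
* **Three or more sets.** Cyclic relaxed projections converge locally when the sets are superregular and their intersection is linearly regular (Dao and Phan [7]).
* **Damped and averaged projections.** These variants have a sufficient decrease property, and the Kurdyka–Łojasiewicz method applies to them [1].

We show that for semialgebraic and subanalytic sets, local convergence needs neither kind of condition, for any number of sets and any order of projection.

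### Setting

Fix a polynomially bounded o-minimal structure on the real field [9]. "Definable" refers to this structure, with parameters. A nonempty closed set is **tame** if its intersection with every closed ball is definable. This covers closed semialgebraic sets and closed subanalytic sets.

Fix tame sets $A_1,\dots,A_m\subset\mathbb R^n$, put $F=\bigcap_iA_i$, and fix $\alpha\in(0,1]$. A **step** from $x$ to $x'$ has the form
$$x'=x+\sum_{i\in J}a_i(p_i-x),\qquad a_i\ge\alpha,\qquad \sum_{i\in J}a_i\le 2-\alpha .$$
Here $\emptyset\ne J\subset\{1,\dots,m\}$, and the **foot point** $p_i$ is any nearest point to $x$ in $A_i$. We say that the step *uses* the sets $A_i$, $i\in J$. Its **residual** and **energy** are
$$r=\max_{i\in J}|x-p_i|,\qquad e=2\sum_{i\in J}a_i|x-p_i|^2-|x'-x|^2 .$$
For a plain projection $x'=p_i$ we have $e=r^2=|x'-x|^2$. In general, the Cauchy–Schwarz inequality gives
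$$|x'-x|\le2r,\qquad \alpha^2r^2\le\alpha\sum_{i\in J}a_i|x-p_i|^2\le e\le4r^2. \tag{1}$$
Expanding squares gives, for every $\zeta\in\mathbb R^n$,
$$|x'-\zeta|^2-|x-\zeta|^2+e=2\sum_{i\in J}a_i\langle p_i-x,\,p_i-\zeta\rangle. \tag{2}$$

A **projection sequence** $(x_k)_{k\ge0}$ is any sequence of such steps. All choices may vary arbitrarily with $k$. The step from $x_k$ to $x_{k+1}$ has residual $r_k$ and energy $e_k$. This includes alternating, cyclic, random, greedy, relaxed, averaged and block projections.

### Results

**Theorem A.**

1. *(Local convergence.) Let $z\in F$ and $\varepsilon>0$. There is a neighbourhood of $z$ such that every projection sequence started in it converges and satisfies*
$$|x_k-z|^2+\sum_{j<k}e_j\le(1+\varepsilon)|x_0-z|^2\qquad\text{for all }k .$$
2. *(Small residuals force convergence.) For every compact $K$ there is $\eta>0$ such that every projection sequence with $x_0\in K$ and $\sup_kr_k\le\eta$ converges. In particular, a projection sequence converges if it has a cluster point and $r_k\to0$.*
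3. *(Global convergence.) If the sets are star-shaped about a common point, for example if they are cones, then every projection sequence converges.*

*In these three cases $\sum r_k^2<\infty$, and the limit lies in every set that is used infinitely often.*

4. *(Rate.) For every compact $K$ there is $\beta>0$ with the following property. If a projection sequence converges to $x_\infty\in F\cap K$ and, for some $\ell$, uses every set in every $\ell$ consecutive steps, then $|x_k-x_\infty|=O(k^{-\beta})$.*

For convex sets, (2) gives the inequality in part 1 with $\varepsilon=0$. This is the classical Fejér inequality. The next theorem turns square summability into convergence.

**Theorem B (displacement inequality).** *For every bounded set $K$ there is $C$ such that every finite projection sequence $x_0,\dots,x_N$ in $K$ satisfies*
$$|x_N-x_0|^2\le C\sum_{k<N}r_k^2 .$$

The constant does not depend on $N$, and the sets need not intersect. For linear subspaces, estimates of this kind are due to Kirchheim, Kopecká and Müller [11, 12].

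**Corollary C.** *Let $A,B$ be tame, with $A$ bounded. If alternating projections start at a point of $B$ sufficiently close to $A$, they converge to a point of $A\cap B$ at rate $O(k^{-\beta})$ for some $\beta>0$.*

The residuals of alternating projections do not increase, so this follows from parts 2 and 4 of Theorem A. For semialgebraic sets the hypotheses are exactly those of the cluster point theorem [8, Theorem 7.3].

**Corollary D.** *Cadzow's algorithm [5], which projects alternately onto the Hankel matrices and onto the matrices of rank at most $\rho$, converges from every starting matrix and for every $\rho$. The limit is a Hankel matrix of rank at most $\rho$, and the rate is at least polynomial.*

Both sets are closed semialgebraic cones, so parts 3 and 4 apply. Unconditional convergence was known for rank one [13]. For higher rank, convergence was known along subsequences or under extra hypotheses; see [10, §4.1.2] and [18].

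### Method

We cut a finite projection sequence into blocks, each of which sees fewer pieces of a stratification at its own scale, and argue by induction (§3). A first induction proves Theorem B together with a bound on the area swept out (§4). A second induction shows that a sequence of small diameter satisfies a Fejér inequality about a centre depending on its location and diameter (§5). Lipschitz stratifications were used earlier, for the subgradient method, by Lai and Song [16] and by Chzhen and Schechtman [6].

## 2. Geometric tools

We use three standard facts about o-minimal structures [9]: first-order formulas define definable sets, definable choice holds, and a definable function of one variable is piecewise $C^1$ and monotone. Polynomial boundedness implies that a positive definable function on $(0,t_0)$ is at least $t^N$ near $0$, for some $N$.

In §§2–5 we fix a closed ball $\Omega\subset\mathbb R^n$. We write $B(x,s)$ for an open ball and $\bar B(x,s)$ for a closed ball. We need two published theorems.

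**Lipschitz stratification** (Mostowski [17] and Parusiński [21, 22]; Nguyen and Valette [20] for polynomially bounded structures; we use the equivalent form in [21, Proposition 1.5]). *Given finitely many definable subsets of $\Omega$, there are closed definable sets*
$$\Omega=X^n\supset\dots\supset X^0\supset X^{-1}=\emptyset,\qquad X^0\neq\emptyset,$$
*and a constant $C$ with the following properties.*

* *Each $M_j=X^j\setminus X^{j-1}$ is empty or a $C^1$ submanifold of dimension $j$. Each given subset is a union of connected components of the $M_j$.*
* *Call a vector field* stratified *if it is tangent to $M_j$ at each point of $M_j$ where it is defined, for every $j$. Let $X^{j-1}\subset Y\subset X^j$. Every stratified field on $Y$ that has Lipschitz constant $L_1$ and is bounded by $L_2$ on $Y\cap X^0$ extends to a stratified field on $X^j$ with Lipschitz constant $C(L_1+L_2)$.*

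The condition $X^0\ne\emptyset$ is arranged by including a singleton among the given sets.

**Quasiconvex decomposition** (Kurdyka and Parusiński [14]). *Every definable set is a finite disjoint union of definable sets $S$ in which any two points $z,z'$ are joined by an arc in $S$ of length at most $C|z-z'|$, for a constant $C$.*

Apply the first theorem to the sets $A_i\cap\Omega$ and the second to each $M_j$. This partitions $\Omega$ into finitely many sets, which we call **pieces**.

For $z\in M_j$, let $T_z$ be the tangent space of $M_j$ at $z$. Let $\Pi_z$ and $Q_z$ be the orthogonal projectors onto $T_z$ and $T_z^\perp$. They depend definably on $z$. Put $\delta(z)=\operatorname{dist}(z,X^{j-1})\in(0,\infty]$.

If $p\in\Omega$ is a nearest point to $x$ in $A_i$, then the component of $M_j$ through $p$ lies in $A_i$. Hence
$$x-p\perp T_p. \tag{3}$$

**Lemma 1.** *There is $L$ such that:*

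(a) *for $z\in\Omega$ and $v\in T_z$, there is a stratified field $V$ on $\Omega$ with $V(z)=v$ and $\operatorname{Lip}V\le L|v|/\delta(z)$;*

(b) *if $z,z'$ lie in the same piece, then*
$$\|\Pi_z-\Pi_{z'}\|\le \frac{L|z-z'|}{\delta(z)},\qquad |Q_z(z'-z)|\le \frac{L|z-z'|^2}{\delta(z)} .$$

*Proof.* Let $z\in M_j$. If $j=0$, then $T_z=\{0\}$ and the piece is a point, so there is nothing to prove. Let $j\ge1$.

(a) The field equal to $0$ on $X^{j-1}$ and to $v$ at $z$ has Lipschitz constant $|v|/\delta(z)$ and vanishes on $X^0$. Extend it successively to $X^j,\dots,X^n$.

(b) With $V$ as in (a), we have $|Q_{z'}v|\le|V(z)-V(z')|$. Since $\dim T_z=\dim T_{z'}$, we also have $\|\Pi_z-\Pi_{z'}\|=\|Q_{z'}\Pi_z\|$. This proves the first estimate. Now join $z$ to $z'$ inside the piece by a unit speed arc $c$ of length at most $C|z-z'|$. The first estimate gives $|Q_zc'(s)|\le Ls/\delta(z)$ for almost every $s$. Integrate and enlarge $L$. ∎

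## 3. Cutting a chain into blocks

A **chain** $\gamma$ is a finite sequence of consecutive steps whose iterates and foot points all lie in $\Omega$. We allow a single point with no steps. The **support** of $\gamma$ is the set of its iterates and foot points. Let $R(\gamma)$ be the diameter of the support, and let $E(\gamma)$ be the sum of the energies. If $R(\gamma)=0$, then $E(\gamma)=0$. For a single step, $R(\gamma)\le3r$.

The **depth** of a chain starting at $y$ is the least integer $d\ge0$ such that
$$B\big(y,(3d+1)R(\gamma)\big)\ \text{ meets at most $d$ pieces.}$$
The depth is at most the total number of pieces. It is $0$ exactly when $R(\gamma)=0$.

A **$d$-block** is a concatenation of at most three chains, each of which is a single step or has depth at most $d$.

**Lemma 2.** *Let $\gamma$ have depth $d+1$, and put $R=R(\gamma)$ and $b=3d+1$. Then $\gamma$ is a concatenation of $d$-blocks $\gamma_1,\dots,\gamma_q$, where $\gamma_i$ runs from $y_{i-1}$ to $y_i$ and $\rho_i:=R(\gamma_i)>0$. Moreover, there are points $z_0,\dots,z_q$ in a single piece, all with $\delta(z_i)\ge R$, such that*
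$$|y_{i-1}-z_{i-1}|\le(b+1)\rho_i,\qquad |y_i-z_i|\le(b+1)\rho_i\qquad(1\le i\le q).$$

*Proof.* Let $y_0$ be the starting point. The ball $B(y_0,bR)$ meets more than $d$ pieces, and $B(y_0,(b+3)R)$ meets at most $d+1$. So both balls meet the same family $\mathcal S$ of exactly $d+1$ pieces. The function
$$h(x)=\max_{S\in\mathcal S}\operatorname{dist}(x,S)$$
is $1$-Lipschitz, and $h(y_0)<bR$.

Call a subchain $\gamma'$ starting at $y$ *short* if $bR(\gamma')\le h(y)$, and *long* otherwise. If $\gamma'$ is short, then $B(y,bR(\gamma'))$ lies in $B(y_0,(b+1)R)$ and misses a member of $\mathcal S$. So short subchains have depth at most $d$. The chain $\gamma$ is long, and a chain with no steps is short.

Cut off the long initial subchain of $\gamma$ with the fewest steps. It consists of a short chain followed by one step. Repeat until the remainder is short, and append this remainder to the last subchain cut off. We obtain long $d$-blocks $\gamma_1,\dots,\gamma_q$. Therefore
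$$\rho_i>0,\qquad h(y_{i-1})<b\rho_i,\qquad h(y_i)<(b+1)\rho_i .$$

Choose $S\in\mathcal S$ with $S\subset M_j$ and $j$ minimal. By these strict inequalities, we can choose $z_i\in S$ satisfying the required bounds for both blocks adjacent to $y_i$. Then $|z_i-y_0|\le(b+2)R$. By minimality of $j$, the set $X^{j-1}$ misses $B(y_0,(b+3)R)$. Hence $\delta(z_i)\ge R$. ∎

For such a decomposition we use the notation
$$E_i=E(\gamma_i),\qquad \nu_i=Q_{z_i}(y_i-z_i),\qquad w_i=y_i-\nu_i=z_i+\Pi_{z_i}(y_i-z_i),\qquad\Lambda=b+2 .$$
For $l\in\{i-1,i\}$,
$$|\nu_l|\le\Lambda\rho_i\quad\text{and}\quad y_l,z_l,w_l\in\bar B(y_{i-1},\Lambda\rho_i). \tag{4}$$

## 4. The displacement inequality

For a chain with iterates $x_0,\dots,x_N$ and a Lipschitz map $V:\Omega\to\mathbb R^n$, put
$$\Phi_V(\gamma)=\sum_{k<N}\langle V(x_k)-V(x_0),\,x_{k+1}-x_k\rangle .$$
For skew-symmetric linear $V$, this is a signed area swept out by the chain. If $\gamma$ is a concatenation of chains $\gamma_i$ from $y_{i-1}$ to $y_i$, then
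$$\Phi_V(\gamma)=\sum_i\Phi_V(\gamma_i)+\sum_i\langle V(y_{i-1})-V(y_0),\,y_i-y_{i-1}\rangle. \tag{5}$$

If $V$ is stratified, then (3) shows that each step satisfies
$$\langle V(x),x'-x\rangle=\sum_{i\in J} a_i\langle V(x)-V(p_i),p_i-x\rangle .$$
By (1), the absolute value of this is at most $\operatorname{Lip}(V)\,e/\alpha$. Summing over the steps gives, for stratified $V$,
$$|\langle V(x_0),x_N-x_0\rangle|\le|\Phi_V(\gamma)|+\operatorname{Lip}(V)\,E(\gamma)/\alpha. \tag{6}$$

**Proposition 3.** *There is $C$ such that every chain $\gamma$ and every Lipschitz map $V$ satisfy*
$$R(\gamma)^2\le CE(\gamma),\qquad|\Phi_V(\gamma)|\le C\operatorname{Lip}(V)E(\gamma). \tag{7}$$
*Moreover, every decomposition given by Lemma 2 satisfies*
$$|w_i-w_{i-1}|\le CE_i/R. \tag{8}$$

*Proof.* We use induction on the depth, which is bounded. Depth $0$ is trivial. Assume (7) for depth at most $d$. We write $\lesssim$ for inequalities with constants independent of the chain and of $V$.

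A single step has $\Phi_V=0$ and $R^2\le9e/\alpha^2$. By (5) and the subadditivity of $R$ under concatenation, (7) therefore holds for $d$-blocks with a larger constant.

Let $\gamma$ have depth $d+1$. Decompose it by Lemma 2 and put $E=E(\gamma)=\sum E_i$. Then $\rho_i^2\lesssim E_i$.

*Motion along the piece.* Let $v\in T_{z_{i-1}}$ be a unit vector. Lemma 1(a) gives a stratified $V$ with $V(z_{i-1})=v$ and $\operatorname{Lip}V\le L/R$. Applying (6) and (7) to $\gamma_i$, we get
$$|\langle v,y_i-y_{i-1}\rangle|\le|\langle V(y_{i-1}),y_i-y_{i-1}\rangle|+\frac{L\Lambda\rho_i^2}R\lesssim\frac{E_i}R .$$
Thus $|\Pi_{z_{i-1}}(y_i-y_{i-1})|\lesssim E_i/R$. The definition of $w_i$ gives the identity
$$w_i-w_{i-1}=\Pi_{z_{i-1}}(y_i-y_{i-1})+Q_{z_{i-1}}(z_i-z_{i-1})+(\Pi_{z_i}-\Pi_{z_{i-1}})(y_i-z_i).$$
By Lemma 1(b) and (4), the last two terms have norm $\lesssim\rho_i^2/R$. This proves (8).

*Diameter.* The support of $\gamma_i$ lies within $(\Lambda+1)\rho_i$ of $w_i$. Hence
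$$R\le\sum_i|w_i-w_{i-1}|+2(\Lambda+1)\max_i\rho_i\lesssim E/R+\sqrt E .$$
It follows that $R^2\lesssim E$.

*Area.* We may assume $V(y_0)=0$ and $\operatorname{Lip}V\le1$, so that $|V(y_i)|\le R$. The first sum in (5) has absolute value $\lesssim E$. Writing $y_i=w_i+\nu_i$ and summing by parts, we see that the second sum equals
$$\sum_{i=1}^q\langle V(y_{i-1}),w_i-w_{i-1}\rangle+\langle V(y_q),\nu_q\rangle-\sum_{i=1}^q\langle V(y_i)-V(y_{i-1}),\nu_i\rangle .$$
By (8) and (4), its absolute value is $\lesssim E+R^2+\sum\rho_i^2\lesssim E$. ∎

*Proof of Theorem B.* The foot points of steps starting in $K$ form a bounded set. Choose $\Omega$ containing this set and $K$, and apply (7) and (1). ∎

## 5. The asymptotic Fejér inequality

Put
$$\Delta_\zeta(x,x')=|x'-\zeta|^2-|x-\zeta|^2=\langle x'-x,\,(x-\zeta)+(x'-\zeta)\rangle .$$
We will show that a chain of small diameter from $y$ to $y'$ satisfies $\Delta_\zeta(y,y')+cE(\gamma)\le0$, with $c$ close to $1$, for suitable centres $\zeta$. The centres are found by differentiating definable curves.

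### 5.1 Definable curves

In §§5.1–5.2, functions of $t$ are definable and are considered for small $t>0$. All limits are taken as $t\downarrow0$. A **curve** is such a function with values in $\Omega$. Write $D=t\,\frac d{dt}$. We need three facts.

**(D1)** *If $f$ is bounded, then $Df\to0$.* Each coordinate of $Df$ has a limit in $[-\infty,\infty]$. A nonzero limit would make $f$ unbounded, by integration.

**(D2)** *Let $0<\rho(t)\le t$ and $\lambda=D\rho/\rho$. Then $\lambda$ has a limit in $[1,\infty)$, and every $v=O(\rho)$ satisfies $Dv=\lambda v+o(\rho)$.* The limit exists by monotonicity. By l'Hôpital's rule it equals $\lim(\log\rho/\log t)$, and $t^N\le\rho\le t$ for some $N$. The second assertion is (D1) for $v/\rho$.

**(D3)** *Every curve $z$ satisfies $Q_zDz=0$ for small $t$.* Indeed, it eventually lies in a single $M_j$.

Call a definable set $G\subset\Omega\times(0,\infty)\times\mathbb R^n$ **ample** if, for every curve $y$,
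$$\big(y(t),\,t,\,y(t)-Dy(t)\big)\in G\quad\text{for all sufficiently small }t .$$
The three coordinates represent a starting point, a diameter and a centre. Finite intersections of ample sets are ample.

If $G$ is ample, $u$ is a curve, and $\rho,\lambda$ are as in (D2), then
$$(u,\ \rho,\ u-Du/\lambda)\in G\quad\text{for all small }t. \tag{9}$$
To see this, note that $\rho$ is strictly increasing near $0$, and apply the definition to the curve $u\circ\rho^{-1}$.

### 5.2 Comparing centres at different scales

**Lemma 4.** *Let $G$ be ample, let $\varepsilon\in(0,\frac12]$ be rational, and let $\Lambda\ge1$. There is an ample set $G'$ with the following property. Suppose that $(y,R,\zeta)\in G'$, that $u_1,u_2\in\Omega\cap\bar B(y,R)$, and that $\rho_1,\rho_2\in(0,R]$. Then there are $\lambda_i\in\mathbb R$ and $\zeta_i\in\mathbb R^n$ such that, for $i=1,2$:*

(a) $(u_i,\rho_i,\zeta_i)\in G$;

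(b) $1-\varepsilon\le\lambda_i\le(2R/\rho_i)^\varepsilon$, *and* $\lambda_1\le\big(2\max\{\rho_1/\rho_2,\rho_2/\rho_1\}\big)^\varepsilon\lambda_2$;

(c) $|\lambda_i(x-\zeta_i)-(x-\zeta)|\le\varepsilon R$ *for all* $x\in\bar B(u_i,\Lambda\rho_i)$;

(d) $|Q_z(z-\zeta_i)|\le\varepsilon\rho_i$ *for all* $z\in\Omega\cap\bar B(u_i,\Lambda\rho_i)$.

*Proof.* Let $G'$ be the set of all triples with this property. It is definable, since $\varepsilon$ is rational.

Suppose that $G'$ is not ample. By o-minimality there is then a curve $y$ such that, with $R=t$ and $\zeta=y-Dy$, the property fails for all small $t$. Definable choice gives $u_i(t)$ and $\rho_i(t)$ for which no suitable $\lambda_i,\zeta_i$ exist. Put
$$\lambda_i=D\rho_i/\rho_i,\qquad\zeta_i=u_i-Du_i/\lambda_i .$$
We obtain a contradiction by verifying (a)–(d) for small $t$.

(a) This is (9).

(b) The lower bound follows from (D2). We have $D(\rho_1/\rho_2)=(\lambda_1-\lambda_2)\rho_1/\rho_2$. If $\rho_1/\rho_2$ has a finite positive limit, then (D1) gives $\lambda_1/\lambda_2\to1<2^\varepsilon$. Otherwise $\max\{\rho_1/\rho_2,\rho_2/\rho_1\}\to\infty$, while $\lambda_1/\lambda_2$ stays bounded by (D2). In either case the comparison of $\lambda_1$ with $\lambda_2$ holds. The same argument for the pair $(\rho_i,t)$ gives the upper bound on $\lambda_i$.

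(c) We have
$$\lambda_i(x-\zeta_i)-(x-\zeta)=(\lambda_i-1)(x-u_i)+\big[D(u_i-y)-(u_i-y)\big].$$
By (D2) with $\rho=t$, both the bracket and $(\lambda_i-1)\rho_i=D\rho_i-\rho_i$ are $o(t)$.

(d) If (d) fails for arbitrarily small $t$, definable choice gives a curve $z$ that violates it for all small $t$. By (D2),
$$Dz=Du_i+\lambda_i(z-u_i)+o(\rho_i)=\lambda_i(z-\zeta_i)+o(\rho_i).$$
By (D3), $Q_z(z-\zeta_i)=o(\rho_i)$, which is a contradiction. ∎

To apply the lemma to one pair $(u,\rho)$, we take that pair twice. We record two consequences of (b)–(d):
$$|\lambda_i\Delta_{\zeta_i}(x,x')-\Delta_\zeta(x,x')|\le2\varepsilon R|x'-x|\qquad\text{for }x,x'\in\bar B(u_i,\Lambda\rho_i), \tag{10}$$
$$|Q_z(z-\zeta)|\le\varepsilon\lambda_i\rho_i+\varepsilon R\le3\varepsilon R\qquad\text{for }z\in\Omega\cap\bar B(u_i,\Lambda\rho_i). \tag{11}$$

### 5.3 The second induction

Let $\mathcal C$ be a class of chains and let $0<c<1$. An ample set $G$ is a **$c$-witness** for $\mathcal C$ if
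$$\Delta_\zeta(y,y')+cE(\gamma)\le0$$
whenever $\gamma\in\mathcal C$ runs from $y$ to $y'$ and $(y,R(\gamma),\zeta)\in G$. Call $\mathcal C$ a **Fejér class** if it has a $c$-witness for every $c\in(0,1)$. The class itself need not be definable. A finite union of Fejér classes is a Fejér class, since we can intersect the witnesses.

Suppose that $G$ is a $c$-witness for $\mathcal C$, that $G'$ is given by Lemma 4 with $\Lambda=1$, and that $(y,R,\zeta)\in G'$. Then every $\gamma\in\mathcal C$ from $u$ to $u'$ with $|u-y|\le R$ and $R(\gamma)\le R$ satisfies
$$\Delta_\zeta(u,u')+(1-\varepsilon)cE(\gamma)\le2\varepsilon R^2. \tag{12}$$
This is trivial if $R(\gamma)=0$. Otherwise, apply Lemma 4 to $(u,R(\gamma))$ and use (a), (b) and (10).

**Proposition 5.** *The class of all chains is a Fejér class.*

*Proof.* All constants below are independent of $c$, of $\varepsilon$ and of the chain.

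**Step 1: single steps form a Fejér class.** Apply Lemma 4 with $G=\Omega\times(0,\infty)\times\mathbb R^n$ and $\Lambda=1$. Consider a step from $x$ to $x'$ of diameter $R$, with $(x,R,\zeta)\in G'$. By (2), (3), (11) and (7),
$$\Delta_\zeta(x,x')+e=2\sum_{i\in J}a_i\langle p_i-x,Q_{p_i}(p_i-\zeta)\rangle\le12\varepsilon R^2\le12C\varepsilon e .$$
Since $\varepsilon$ can be arbitrarily small, the claim follows.

The chains of depth $0$ form a Fejér class, vacuously. Assume that the chains of depth at most $d$ do. It remains to treat depth $d+1$.

**Step 2: $d$-blocks form a Fejér class.** Take a $c$-witness $G$ for the class consisting of single steps and chains of depth at most $d$. Let $G'$ be as in (12). Let $\gamma$ be a $d$-block from $y$ to $y'$ with $(y,R(\gamma),\zeta)\in G'$. Add (12) over its at most three parts and use (7):
$$\Delta_\zeta(y,y')+(1-\varepsilon)cE(\gamma)\le6\varepsilon R(\gamma)^2\le6C\varepsilon E(\gamma).$$
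Taking $c$ close to $1$ and $\varepsilon$ small proves the claim.

**Step 3: an inequality for each block.** Let $G$ be a $c$-witness for $d$-blocks. Take $G'$ from Lemma 4 with $\Lambda=3d+3$. Let $\gamma$ have depth $d+1$, decomposed as in §3, and let $(y_0,R,\zeta)\in G'$, where $R=R(\gamma)$.

Put $\sigma_l=|\nu_l|^2$. Since $\nu_l\perp T_{z_l}$ and $w_l-z_l\in T_{z_l}$, every $\xi\in\mathbb R^n$ satisfies
$$|y_l-\xi|^2-|w_l-\xi|^2=\sigma_l+2\langle\nu_l,Q_{z_l}(z_l-\xi)\rangle. \tag{13}$$

Suppose that an application of Lemma 4 assigns the number $\lambda$ and the centre $\xi$ to the pair $(y_{i-1},\rho_i)$. By (a), $\Delta_\xi(y_{i-1},y_i)+cE_i\le0$. By (13), (d) and (4), this implies
$$\Delta_\xi(w_{i-1},w_i)+\sigma_i-\sigma_{i-1}+cE_i\le4\Lambda\varepsilon\rho_i^2 .$$
Multiply by $\lambda$ and apply (10) to $w_{i-1}$ and $w_i$. The resulting error $2\varepsilon R|w_i-w_{i-1}|$ is at most $2C\varepsilon E_i$, by (8). Since $\rho_i^2\le CE_i$ and $\lambda\ge\frac12$, we obtain
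$$\Delta_\zeta(w_{i-1},w_i)+\lambda\big(\sigma_i-\sigma_{i-1}+(c-C_1\varepsilon)E_i\big)\le0. \tag{14}$$

**Step 4: choosing slowly varying multipliers.** Let $I_i$ be the set of all $\lambda\in[1-\varepsilon,(2R/\rho_i)^\varepsilon]$ satisfying (14). By Step 3, it is a nonempty compact interval. Put $\theta_{ii}=1$ and
$$\theta_{il}=\big(2\max\{\rho_i/\rho_l,\rho_l/\rho_i\}\big)^\varepsilon\qquad(i\ne l).$$
These numbers are symmetric in the indices and satisfy $\theta_{il}\le\theta_{ik}\theta_{kl}$.

Applying Lemma 4 to the blocks $l$ and $i$ together gives $\min I_l\le\theta_{il}\max I_i$. In analogy with McShane's extension formula, define
$$\lambda_i=\max_l\frac{\min I_l}{\theta_{il}} .$$
Then $\lambda_i\in I_i$, and $\lambda_i\le\theta_{ik}\lambda_k$ for all $i,k$.

**Step 5: summation.** Add the inequalities (14) with $\lambda=\lambda_i$, and sum by parts:
$$\Delta_\zeta(w_0,w_q)+\lambda_q\sigma_q-\lambda_1\sigma_0+(c-C_1\varepsilon)\sum_{i=1}^q\lambda_iE_i\le\sum_{i=1}^{q-1}(\lambda_{i+1}-\lambda_i)\sigma_i. \tag{15}$$

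For $s\ge1$ we have $(2s)^\varepsilon-1\le\varepsilon(2s-1)\le\varepsilon s^2$. By (4), $\sigma_i\le\Lambda^2\min\{\rho_i,\rho_{i+1}\}^2$. Therefore
$$|\lambda_{i+1}-\lambda_i|\,\sigma_i\le\varepsilon\Lambda^2\min\{\lambda_i,\lambda_{i+1}\}\max\{\rho_i,\rho_{i+1}\}^2\le C\Lambda^2\varepsilon\,(\lambda_iE_i+\lambda_{i+1}E_{i+1}).$$

The same elementary inequality gives $|\lambda_i-1|\le\varepsilon(R/\rho_i)^2$. So $|\lambda_1-1|\sigma_0$ and $|\lambda_q-1|\sigma_q$ are at most $\varepsilon\Lambda^2R^2$. Finally, (13) with $\xi=\zeta$, together with (11), gives
$$\big|\Delta_\zeta(y_0,y_q)-\Delta_\zeta(w_0,w_q)-\sigma_q+\sigma_0\big|\le12\Lambda\varepsilon R^2 .$$

Insert these bounds in (15) and use $R^2\le CE(\gamma)$. This yields
$$\Delta_\zeta(y_0,y_q)+(c-C_2\varepsilon)\sum_i\lambda_iE_i\le C_2\varepsilon E(\gamma).$$
Since $\lambda_i\ge1-\varepsilon$, for small $\varepsilon$ the set $G'$ is a witness for the chains of depth $d+1$, with constant $(1-\varepsilon)(c-C_2\varepsilon)-C_2\varepsilon$. This constant can be made arbitrarily close to $1$. The induction is complete. ∎

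**Proposition 6.** *For each $\varepsilon\in(0,1)$ there is a definable function $s_\varepsilon:\Omega\to(0,1]$ with the following property. If $z\in\Omega$ and $0<s\le s_\varepsilon(z)$, then every chain $\gamma$ from $y$ to $y'$ with support in $\bar B(z,s)$ satisfies*
$$|y'-z|^2+(1-\varepsilon)E(\gamma)\le|y-z|^2+\varepsilon s^2. \tag{16}$$

*Proof.* Take a $(1-\varepsilon/2)$-witness $G$ for all chains. Take $G'$ from Lemma 4 with $\Lambda=1$ and a positive rational parameter at most $\varepsilon/8$. Put
$$s_\varepsilon(z)=\tfrac13\sup\{t_0\in(0,1]:\ (z,t,z)\in G'\text{ for all }0<t<t_0\}.$$
Ampleness, applied to the constant curve $z$, shows that the set in braces is nonempty. So $s_\varepsilon$ is positive and definable. Now apply (12) to the triple $(z,2s,z)\in G'$. ∎

## 6. Proof of Theorem A

Consider a bounded projection sequence with $\sum e_k<\infty$. By (1), $\sum r_k^2<\infty$, so the sequence is Cauchy by Theorem B. Whenever step $k$ uses $A_i$, we have $\operatorname{dist}(x_k,A_i)\le r_k$. Hence the limit lies in every set used infinitely often. For convergence in parts 1–3 it is therefore enough to prove boundedness and finiteness of the total energy.

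**Part 1.** Take $\Omega\supset\bar B(z,1)$ and $0<\varepsilon\le1/36$. Suppose that $s_0:=|x_0-z|\le s_\varepsilon(z)/6$. If $s_0=0$ the sequence is constant, so assume $s_0>0$.

Since $z\in F$, we have $r_j\le|x_j-z|$. So step $j$ is supported in $\bar B(z,3|x_j-z|)$. If $x_0,\dots,x_k\in\bar B(z,2s_0)$, then the chain from $x_0$ to $x_{k+1}$ is supported in $\bar B(z,6s_0)$. By (16),
$$|x_{k+1}-z|^2+(1-\varepsilon)\sum_{j\le k}e_j\le(1+36\varepsilon)s_0^2\le2s_0^2. \tag{17}$$
In particular $x_{k+1}\in\bar B(z,2s_0)$. By induction, (17) holds for all $k$. This gives convergence, and it gives the stated inequality with the factor $(1+36\varepsilon)/(1-\varepsilon)$. That factor tends to $1$ as $\varepsilon\to0$.

**Part 2.** Let $\Omega$ contain the closed $1$-neighbourhood of $K$, and put $s(z)=s_{1/16}(z)$. Cover $K$ by finitely many balls $B(z,s(z)/4)$ with $z\in K$. Let $\eta$ be the least of their radii.

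Suppose that $x_0$ lies in the ball with centre $z$, and that all $r_k\le\eta$. Write $s=s(z)$. If $x_0,\dots,x_k\in\bar B(z,s/2)$, then by (1) the chain up to $x_{k+1}$ is supported in $\bar B(z,s)$. By (16),
$$|x_{k+1}-z|^2+\tfrac{15}{16}\sum_{j\le k}e_j\le s^2/8 .$$
By induction, the sequence stays in $\bar B(z,s/2)$ and has finite energy. For the last assertion of part 2, let $K$ be the closed unit ball about a cluster point and pass to a suitable tail.

**Part 3.** Let the sets be star-shaped about $z$. If $p$ is a nearest point to $x$ in $A_i$, then $[p,z]\subset A_i$, and so $\langle p-x,p-z\rangle\le0$. By (2), $|x_{k+1}-z|^2+e_k\le|x_k-z|^2$. The sequence is therefore bounded and has finite energy.

**Part 4.** We may assume $F\cap K\neq\emptyset$. Let $K'$ be a closed ball containing the $1$-neighbourhood of $K$, and let $\Omega$ contain the $1$-neighbourhood of $K'$. For $x\in K'$ and $t\ge0$, define
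$$f(x)=\max_i\operatorname{dist}(x,A_i),$$
$$g(x)=\inf\Big(\{1\}\cup\big\{|x-z|:\ z\in F\cap K',\ |x-z|\le s_{1/36}(z)/6\big\}\Big),$$
$$\omega(t)=\sup\{g(x):\ x\in K',\ f(x)\le t\}.$$

The function $\omega$ is definable and nondecreasing, and $\omega(t)\to0$ as $t\downarrow0$. To check the limit, let $u_j\in K'$ satisfy $f(u_j)\to0$. A subsequence converges to some $z\in F\cap K'$, and along it $g(u_j)\le|u_j-z|$ eventually.

Either $\omega$ vanishes near $0$, or it has a positive definable inverse there. In both cases polynomial boundedness gives $\kappa\in(0,1)$ with $\omega(t)\le t^\kappa$ for small $t$.

Put $\tau_k=\sum_{j\ge k}e_j$. For large $k$ we have $x_k\in K'$ and $g(x_k)\le f(x_k)^\kappa<1$. Apply (17) to the tail starting at $x_k$, for each $z$ allowed in the definition of $g(x_k)$. This gives
$$\tau_k\le3g(x_k)^2\le3f(x_k)^{2\kappa}.$$
Every set is used among the steps $k,\dots,k+\ell-1$. So by (1),
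$$f(x_k)\le2\sum_{j=k}^{k+\ell-1}r_j\le\frac{2\sqrt\ell}\alpha\,(\tau_k-\tau_{k+\ell})^{1/2}.$$
Hence $\tau_k-\tau_{k+\ell}\ge c\,\tau_k^{1/\kappa}$ for some $c>0$ and all large $k$.

If some $\tau_k$ vanishes, the sequence is eventually constant. Otherwise put $\mu=1/\kappa-1>0$. Convexity of $t\mapsto t^{-\mu}$ gives
$$\tau_{k+\ell}^{-\mu}-\tau_k^{-\mu}\ge\mu\,\tau_k^{-1/\kappa}(\tau_k-\tau_{k+\ell})\ge\mu c .$$
Thus $\tau_k=O(k^{-1/\mu})$. By Theorem B, $|x_k-x_\infty|=O(\sqrt{\tau_k})=O(k^{-\beta})$ with $\beta=1/(2\mu)$. ∎

## 7. Sharpness

The examples in [3] and [8, §6] show that parts 1 and 2 of Theorem A fail for general closed sets. The next example shows that the conclusions cannot be strengthened to finite length or to a universal rate.

**Example 1.** For an integer $q\ge2$, consider the algebraic sets
$$A=\{(s,\pm s^q,0):s\in\mathbb R\},\qquad B=\{(t,0,\pm t^q):t\in\mathbb R\}.$$
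The squared distance between the displayed points is $(s-t)^2+s^{2q}+t^{2q}$. So the first coordinates of an alternating sequence with $s_0>0$ satisfy
$$s_{k+1}+q\,s_{k+1}^{2q-1}=s_k ,$$
and the signs can be chosen freely. It follows that
$$|x_k|\asymp k^{-1/(2q-2)},\qquad r_k\asymp k^{-q/(2q-2)} .$$

This has three consequences.

* No $\beta>0$ works for all sets in part 4 of Theorem A.
* We have $\sum r_k^a=\infty$ for $0<a\le2-2/q$. So the exponent $2$ in the conclusion $\sum r_k^2<\infty$ cannot be lowered.
* Choosing opposite signs at times $k$ and $k+2$ gives $|x_{k+2}-x_k|\ge s_k^q$. Then even the subsequences in $A$ and in $B$ have infinite length.

In this example $|x_k|^2\asymp\sum_{j\ge k}r_j^2$, so Theorem B gives the exact order of the error.

**Example 2.** Polynomial boundedness cannot be dropped from Theorem B. Let $A$ be the horizontal axis in $\mathbb R^2$. Let $B$ be the epigraph of $\varphi(t)=\exp(-1/t^2)$, with $\varphi(0)=0$. Both sets are definable in the o-minimal structure $\mathbb R_{\exp}$.

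For $s>0$, two projections take $(s,0)$ to $(t,0)$, where $s-t=\varphi(t)\varphi'(t)$ and $0<t<s$. Their total energy is
$$(s-t)^2+2\varphi(t)^2=(s-t)\big(\varphi(t)\varphi'(t)+t^3\big).$$
For small $s_0>0$, the sequence started at $(s_0,0)$ therefore tends to the origin with total energy at most $2s_0^4$. Its squared displacement is $s_0^2$, so no constant works in Theorem B. We do not know whether Theorem A(1) holds in every o-minimal structure.
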